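\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tb}{\bar t}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\title{Causal identification of contagion and infectiousness effects\\ under unmeasured common exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Members of a household may fall ill together because one infects another, or because they share an exposure that the investigator cannot see. Standard identification results for the contagion and infectiousness effects of a vaccine exclude the second explanation by assumption. Randomization offers no obvious remedy, since a vaccine that alters infectiousness is an invalid instrument for infection. In this paper, we show that the assumption can be dropped in clusters of three or more, but not in pairs. An unobserved variable of any dimension may affect the external infection hazards of treated and untreated members, and the pairwise transmission hazards are left unspecified. With exchangeable members, a latent period, and mild regularity and relevance conditions, a randomized trial identifies all contagion, susceptibility, and infectiousness effects. In pairs it identifies neither the presence of contagion nor the sign of the infectiousness effect. When the vaccine acts proportionally on the external hazard, exchangeability and the latent period are unnecessary, and $N$ clusters yield finite-sample confidence intervals of length $O(N^{-1/2})$ for all exposure-marginalized effects. No estimator attains this rate in pairs. If the unobserved variable also modifies transmission, identification fails at every cluster size, although proportional hazard ratios can still be recovered.
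\end{abstract}

\section{Introduction}

A vaccine can protect the contacts of its recipient by preventing the recipient's infection, or by making that infection less transmissible. Separating the two mechanisms is a long-standing aim of vaccine trials in households and other clusters \citep{halloran1995}. The difficulty is that a trial randomizes vaccination and does not randomize infection. People who live together also share neighbors, schools, and social events. An infection in one of them therefore predicts infection in the others even if the disease never passes between them. This is a version of the problem of correlated effects in the study of peer influence \citep{manski1993,shalizi2011}.

Randomization alone identifies the total indirect effect of vaccination \citep{hudgens2008}, and principal stratification gives bounds on the infectiousness effect \citep{hudgens2006,vanderweele2011,halloran2012}. Mediation methods divide the indirect effect into contagion and infectiousness components, provided that one person's infection is unconfounded for another's \citep{vanderweele2012,ogburn2017}. \citet{cai2021pairs} used infection times to treat pairs in which either partner can infect the other. \citet{ckc2021} defined and identified contagion, susceptibility, and infectiousness effects in clusters of any size. Their Assumptions 2, 3, and 7 require latent infection times to be independent of one another, and of earlier infections, given measured covariates. An unmeasured common exposure generally violates all three. Mechanistic models \citep{longini1982,kenah2013,kenah2015} typically impose the same restriction, by giving every cluster the same external hazard up to measured covariates.

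Methods that tolerate unmeasured confounding bring in other information. They use negative control variables \citep{egami2024}, variation across trial sites together with a proxy covariate \citep{trangucci2022}, instruments built from baseline covariates \citep{small2012}, or a frailty that multiplies the hazard by a constant over time \citep{elbers1982,abbring2003}. Recent work on post-infection outcomes and on contagion gives bounds, or obtains point identification from exclusion or ignorability conditions \citep{codi2026,clark2026}. Structural cumulative survival models \citep{martinussen2017,ying2021} are closest to our approach. They remove an additive effect from a survival curve by reweighting, and determine the effect using an instrument that satisfies the exclusion restriction. In a vaccine trial that restriction says that there is no infectiousness effect.

In this paper, we show that the effects of \citet{ckc2021} can be identified in their pairwise transmission model in the presence of an unmeasured common exposure. No auxiliary variable is needed, provided the cluster has a third member. Theorem~\ref{thm:main} proves this without a model for the exposure, for the action of the vaccine, or for the shape of the transmission hazards. Theorem~\ref{thm:fail} shows that the result is sharp in two respects: it fails for pairs, and it fails at every cluster size if the unmeasured variable also modifies transmission. We then turn to estimation when each cluster has its own unobserved baseline hazard. Theorems~\ref{thm:rate} and~\ref{thm:pairs} show that the parametric rate is attainable with three or more members and unattainable with two.

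\section{Setting and notation}

We observe $N$ independent copies of a cluster with $n$ members, followed over $[0,\tb\,]$. For each cluster we record the treatments $\X\in\{0,1\}^n$ and the infection times $T_1,\dots,T_n$, censored at $\tb$. All statements are conditional on measured covariates, which we omit from the notation.

As in \citet{kenah2013} and \citet{ckc2021}, infection results from competing sources. Let $\tau_{0k}(b)\in(0,\infty]$ be the time at which $k$ would be infected from outside the cluster under treatment $b$. Let $\tau_{jk}(a,b)\in(0,\infty]$ be the time that $j$, once infected, would take to infect $k$ when their treatments are $a$ and $b$. The observed times solve
\[
 T_k=\min\Big\{\tau_{0k}(X_k),\ \min_{j\ne k}\big[T_j+\tau_{jk}(X_j,X_k)\big]\Big\},
\]
so $T_k$ is the length of a shortest path to $k$ from the outside. For a set $D$ of members, $T^D=(T^D_j)_{j\notin D}$ denotes the infection times in the cluster with $D$ deleted.

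For a fixed history $\bh=(t_j)_{j\ne i}$ of infection times of the other members, the potential infection outcome of $i$ is
\[
 Y_i(t;\x,\bh)=\mathbf 1\Big\{\min\big(\tau_{0i}(x_i),\ \min_{j\neq i}[t_j+\tau_{ji}(x_j,x_i)]\big)\le t\Big\}.
\]
Let $\mathcal H^*_{(i)}(\x')$ be the value that $T^{\{i\}}$ would take under the allocation $\x'$. The \emph{exposure-controlled} and \emph{exposure-marginalized} risks are
\[
 \mu_i(t;\x,\bh)=\E\,Y_i(t;\x,\bh),\qquad
 \mu_i(t;\x,\x')=\E\,Y_i\big(t;\x,\mathcal H^*_{(i)}(\x')\big).
\]
In the second, $\x'$ determines when the others are infected and $\x$ determines how infectious they are to $i$. The coordinate $x_i'$ plays no role, so we always take $x_i'=x_i$.

\section{Identification of average potential infection outcomes}

\subsection{Assumptions}

Let $U$ be an unobserved characteristic of the cluster, with values in an arbitrary space and an arbitrary distribution. For example, $U$ may be the whole course of the epidemic in the cluster's neighborhood.

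\begin{assumption}[Randomization]\label{as:rand}
$\X$ is independent of $U$ and the potential waiting times taken together, and $\Pr(\X=\x)>0$ for every $\x$.
\end{assumption}

\begin{assumption}[Common exposure]\label{as:common}
Given $U$, the pairs $(\tau_{0k}(0),\tau_{0k}(1))$, $k=1,\dots,n$, are independent.
\end{assumption}

We write $e_k(t\mid b,U)=\Pr(\tau_{0k}(b)>t\mid U)$. This function may depend on $t$, $b$, and $U$ jointly, so vaccine protection may wane and may vary with the level of exposure.

\begin{assumption}[Pairwise transmission]\label{as:pair}
The arrays $(\tau_{jk}(a,b))_{a,b}$ are independent across ordered pairs $(j,k)$, and are jointly independent of $U$ and the external infection times. Each $\tau_{jk}(a,b)$ has a bounded hazard $\gamma_{jk}(\cdot\mid a,b)$.
\end{assumption}

We call $S_{jk}(r\mid a,b)=\Pr(\tau_{jk}(a,b)>r)$ the \emph{transmission kernel}; it equals one for $r\le0$. When $U$ is constant, Assumptions~\ref{as:rand}--\ref{as:pair} give the pairwise model of \citet[Assumption 9]{ckc2021}. The next assumption is used for Theorem~\ref{thm:main}, and is replaced by a different one in Section~\ref{sec:stat}.

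\begin{assumption}[Exchangeability, latency, and relevance]\label{as:exch}\leavevmode
\begin{enumerate}
\item[(a)] The functions $e_k=e$ and $S_{jk}(\cdot\mid a,b)=S_{ab}$ do not depend on the labels $j,k$.
\item[(b)] For some unknown $\ell\in(0,\tb\,)$, $S_{ab}(\ell)=1$ for all $a,b$.
\item[(c)] Given $U$, $\tau_{0k}(a)$ has on $[0,\ell]$ a right-continuous density $f_a(\cdot\mid U)$ of bounded variation, and $\E\sup_{s\le\ell}f_a(s\mid U)<\infty$.
\item[(d)] With positive probability, $f_0(0\mid U)$ and $f_1(0\mid U)$ are positive and unequal, and $e(\tb\mid a,U)>0$ for $a=0,1$.
\end{enumerate}
\end{assumption}

Part (b) says that a new case is not infectious immediately. Part (d) asks that, in some clusters, the vaccine alter the external risk at the start of follow-up without removing it. Nothing requires the disease to be contagious or $U$ to vary.

\subsection{Reduction to the transmission kernels}

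The following identity removes transmission from a survival probability. It is a relative of the Wald identity of \citet{ball1986} and of the reweighting used by \citet{martinussen2017}. All proofs are in the Appendix.

\begin{lem}[Escape identity]\label{lem:escape}
Suppose Assumptions~\ref{as:rand}--\ref{as:pair} hold. Let $D$ be a nonempty proper subset of the cluster, and let $z_j$, $j\notin D$, be bounded functions equal to one on $[-\infty,0]$. Then
\begin{multline*}
 \E\Big[\ind{T_k>t\text{ for all }k\in D}\prod_{j\notin D}z_j(t-T_j)\ \Big|\ U,\,T^D,\,\X=\x\Big]\\
 =\prod_{k\in D}e_k(t\mid x_k,U)\ \prod_{j\notin D}\Big[z_j(t-T_j^D)\prod_{k\in D}S_{jk}(t-T^D_j\mid x_j,x_k)\Big].
\end{multline*}
The time $t$ may be a function of $T^D$.
\end{lem}

\begin{prop}[Identification given the kernels]\label{prop:g}
Under Assumptions~\ref{as:rand}--\ref{as:pair}, for times $t,t_1,\dots,t_n\le\tb$,
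\begin{align}
 1-\mu_i(t;\x,\bh)&=\E\Big[\ind{T_i>t}\prod_{j\ne i}\frac{S_{ji}(t-t_j\mid x_j,x_i)}{S_{ji}(t-T_j\mid x_j,x_i)}\ \Big|\ \X=\x\Big],\label{eq:ctrl}\\
 1-\mu_i(t;\x,\x')&=\E\Big[\ind{T_i>t}\prod_{j\ne i}\frac{S_{ji}(t-T_j\mid x_j,x_i)}{S_{ji}(t-T_j\mid x'_j,x_i)}\ \Big|\ \X=\x'\Big],\label{eq:marg}\\
 \Pr\big(\tau_{0k}(x_k)>t_k\text{ for all }k\big)&=\E\Big[\prod_k\frac{\ind{T_k>t_k}}{\prod_{j\ne k}S_{jk}(t_k-T_j\mid x_j,x_k)}\ \Big|\ \X=\x\Big].\label{eq:joint}
\end{align}
\end{prop}

In \eqref{eq:ctrl} we also allow $t_j>\tb$, in which case the corresponding numerator is one. None of these formulas involves the distribution of $U$, so only the kernels remain to be identified.

\subsection{Identification of the transmission kernels}

If $z_j$ is the reciprocal of the product of kernels in Lemma~\ref{lem:escape}, the right side no longer depends on the treatments outside $D$. Our main result is that no other weights have this property. For $d=1,2$, define the observable quantity
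\[
 M_d(t,\x;z)=\E\Big[\ind{T_1>t,\dots,T_d>t}\prod_{j>d}z_{x_j}(t-T_j)^d\ \Big|\ \X=\x\Big].
\]

\begin{thm}[Identification under unmeasured common exposure]\label{thm:main}
Suppose $n\ge3$ and Assumptions~\ref{as:rand}--\ref{as:exch} hold. Fix $b\in\{0,1\}$. Let $z_0,z_1$ be positive continuous functions on $[-\infty,\tb\,]$ that equal one on $[-\infty,0]$. The following are equivalent.
\begin{enumerate}
\item[(i)] For $d=1,2$ and each $t\le\tb$, $M_d(t,\x;z)$ is the same for all $\x$ with $x_1=\dots=x_d=b$.
\item[(ii)] $z_0=1/S_{0b}$ and $z_1=1/S_{1b}$.
\end{enumerate}
\end{thm}

The role of the third member can be seen at the first lag where a candidate $z$ is wrong. There, each other member with treatment $a$ contributes a factor $\xi_a(U)$ to $M_1$. With one other member, (i) says only that $\xi_0-\xi_1$ has weighted mean zero. With two, a second difference in their treatments shows that $(\xi_0-\xi_1)^2$ has weighted mean zero, so the errors in $z_0$ and $z_1$ must balance for almost every $U$. The condition on $M_2$ then forces the squared errors to balance as well. Both cannot happen when treated and untreated members are infected at different rates.

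\section{Causal effects based on risk differences}

We use the effects of \citet{ckc2021}.

\begin{defn}[Contagion, susceptibility, and infectiousness effects]\label{def:effects}
An exposure-controlled effect is a difference between two values of $\mu_i(t;\x,\bh)$, and an exposure-marginalized effect is a difference between two values of $\mu_i(t;\x,\x')$. It is a \emph{contagion effect} if only the last argument changes, a \emph{susceptibility effect} if only the treatment of $i$ changes, and an \emph{infectiousness effect} if only $(x_j)_{j\ne i}$ changes.
\end{defn}

\begin{cor}\label{cor:all}
If $n\ge3$ and Assumptions~\ref{as:rand}--\ref{as:exch} hold, then every effect in Definition~\ref{def:effects} is identified for all $t\le\tb$. So is the distribution of $\mathcal H^*_{(i)}(\x')$ on $[0,\tb\,]$.
\end{cor}

Under common exposure, averaging $\mu_i(t;\x,\bh)$ over the population distribution of $\mathcal H^*_{(i)}(\x')$ need not give $\mu_i(t;\x,\x')$. Corollary~\ref{cor:all} covers both ways of marginalizing.

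\begin{thm}[Limits of identification]\label{thm:fail}\leavevmode
\begin{enumerate}
\item[(a)] Let $n=2$. There are two models satisfying Assumptions~\ref{as:rand}--\ref{as:exch} with the same observed distribution, one with transmission and one with none. There are also two such models in which the infectiousness effect, whether controlled or marginalized, has opposite signs.
\item[(b)] Let $n\ge2$. Suppose Assumption~\ref{as:pair} is weakened to hold conditionally on $U$, so that the kernels may depend on $U$. Then there are two models satisfying the remaining assumptions, with the same observed distribution, in which an exposure-controlled infectiousness effect has opposite signs.
\end{enumerate}
\end{thm}

Thus a trial in pairs, however large, may be unable to tell whether a vaccine raises or lowers infectiousness.

\section{Statistical identification with cluster-specific baseline hazards}\label{sec:stat}

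\subsection{The first case as a second instrument}

We now replace Assumption~\ref{as:exch} by a proportional hazards condition on external infection. Members need not be exchangeable, there need be no latent period, and each ordered pair has its own unspecified kernels.

\begin{assumption}[Proportional external hazards]\label{as:cox}
For a constant $K\ge1$, the following hold on $[0,\tb\,]$.
\begin{enumerate}
\item[(a)] Given $U$, $\tau_{0k}(a)$ has hazard $c_{ka}\,\alpha(t\mid U)$. The unknown constants $c_{ka}$ lie in $[1/K,K]$, and $|c_{k0}-c_{k1}|\ge1/K$ for at least two members $k$.
\item[(b)] The function $\alpha(\cdot\mid U)$ is right-continuous, with supremum and total variation at most $K$. Its expected variation over any interval is at most $K$ times the length of the interval, and $\E\,\alpha(0\mid U)\ge1/K$.
\item[(c)] Each $\gamma_{jk}(\cdot\mid a,b)$ is right-continuous, with supremum and total variation at most $K$.
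\end{enumerate}
\end{assumption}

Taking $c_{ka}=\exp(\beta_1a+\theta_1\mathbf l_k)$ gives the external hazard in the Cox-type model of \citet{ckc2021}, except that each cluster now has its own unobserved baseline function. Part (b) permits abrupt shocks at random times.

Let $\sigma=\min_kT_k$ be the time of the first case and $J$ its identity. Given $\X=\x$, $U$, and $\sigma$, the first case is $j$ with probability proportional to $c_{jx_j}$. This cancellation of the baseline underlies the stratified Cox model \citep{holt1974}, where it is used to estimate the constants $c_{ka}$. We use it to obtain an instrument: given $\X$, the identity of the first case is independent of the past and future of the common exposure.

Fix a focal member $i$, a treatment $x_i=b$, and $\delta\in(0,\tb\,)$, and put $t_\delta=\tb-\delta$. Let $\mathcal Z$ consist of the families $z=(z_{ja})_{j\ne i,\,a\in\{0,1\}}$ of functions on $[-\infty,t_\delta]$ for which $\log z_{ja}$ is nondecreasing, $K$-Lipschitz, and zero on $[-\infty,0]$. The true value is $z^0_{ja}=1/S_{ji}(\cdot\mid a,b)$. For $t,r\in[0,t_\delta]$ and $j\ne i$, define
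\begin{gather*}
 \Phi_\x(t;z)=\ind{T_i>t}\prod_{k\ne i}z_{kx_k}(t-T_k),\\
 G(t,\x;z)=\E[\Phi_\x(t;z)\mid\X=\x],\qquad
 R_j(r,\x;z)=\E[\Phi_\x(\sigma+r;z)\mid\X=\x,\,J=j,\,\sigma\le\delta].
\end{gather*}
Let $\Delta(z)$ be the supremum of all the differences
\[
 |G(t,\x;z)-G(t,\x';z)|\qquad\text{and}\qquad|R_j(r,\x;z)-R_k(r,\x;z)|,
\]
over $t,r\le t_\delta$, members $j,k\ne i$, and allocations with $x_i=x_i'=b$. Differences of the first kind use randomization, and those of the second kind use the identity of the first case. The second kind is available only when $n\ge3$.

\begin{lem}[Global stability]\label{lem:stab}
Suppose $n\ge3$ and Assumptions~\ref{as:rand}--\ref{as:pair} and~\ref{as:cox} hold. Then $\Delta(z^0)=0$. There is a constant $C=C(n,K,\tb,\delta)$ such that for every $z\in\mathcal Z$, with $u_{ja}=z_{ja}/z^0_{ja}-1$,
\[
 \max_{j,a}\sup_{r\le t_\delta}\Big|\int_0^ru_{ja}(s)\dd s\Big|
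 +\max_j\sup_{r\le t_\delta}|u_{j0}(r)-u_{j1}(r)|\ \le\ C\,\Delta(z).
\]
\end{lem}

In particular, $z^0$ is the only zero of $\Delta$. Since $\delta$ is arbitrary and the kernels are continuous, the conclusion of Corollary~\ref{cor:all} also holds under Assumption~\ref{as:cox}.

\subsection{Statistical estimation}

We construct confidence intervals by inverting the moment conditions, in the manner of \citet{anderson1949}. Let $\hat\Delta$ be $\Delta$ with conditional expectations replaced by sample means. Let $\hat p$ be the smallest sample frequency of the events $\{\X=\x,J=j,\sigma\le\delta\}$. For an error level $\eta\in(0,1)$, set
\[
 M=e^{K\tb},\qquad \varepsilon=C_0\sqrt{\frac{n+\log(1/\eta)}{N}},\qquad
 \zeta=\frac{2M^{n-1}\varepsilon}{\hat p},\qquad
 \hat{\mathcal Z}=\{z\in\mathcal Z:\hat\Delta(z)\le2\zeta\},
\]
where $C_0$ is the universal constant in inequality \eqref{eq:vc} of the Appendix. For either risk $\mu$, let $\hat\mu(z)$ be the value given by \eqref{eq:ctrl} or \eqref{eq:marg} when $1/z$ replaces the kernels and a sample mean replaces the expectation. We report
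\begin{equation}\label{eq:ci}
 \Big[\inf_{z\in\hat{\mathcal Z}}\hat\mu(z)-\zeta,\ \sup_{z\in\hat{\mathcal Z}}\hat\mu(z)+\zeta\Big]\cap[0,1].
\end{equation}
If $\hat p=0$ or $\hat{\mathcal Z}$ is empty, we report $[0,1]$. The construction involves no smoothing and no estimate of the distribution of $U$.

\begin{thm}[Inference at the parametric rate]\label{thm:rate}
Suppose $n\ge3$, Assumptions~\ref{as:rand}--\ref{as:pair} and~\ref{as:cox} hold, and $\min_\x\Pr(\X=\x)\ge\pi>0$. There is a constant $C=C(n,K,\tb,\delta,\pi)$ such that, for every $N$, the following holds with probability at least $1-\eta$. Simultaneously for all $i$, $t\le t_\delta$, $\x$, $\x'$, and $\bh$, the intervals \eqref{eq:ci} contain the true risks. Their length is at most $C\varepsilon$ for $\mu_i(t;\x,\x')$ and at most $C\sqrt\varepsilon$ for $\mu_i(t;\x,\bh)$.
\end{thm}

Taking differences gives intervals of length $O(N^{-1/2})$ for all exposure-marginalized contagion, susceptibility, and infectiousness effects. This is the rate for an ordinary attack risk, although each cluster contributes at most $n$ events and carries an unknown function of its own. Here too a third member is necessary.

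\begin{thm}[Failure of the parametric rate in pairs]\label{thm:pairs}
Let $n=2$, $\tb=3$, and $K\ge3$, with treatments assigned by independent fair coins. Consider the exposure-marginalized infectiousness effect
\[
 IE=\mu_1\big(\tfrac52;(0,1),(0,0)\big)-\mu_1\big(\tfrac52;(0,0),(0,0)\big).
\]
For every $A>0$,
\[
 \liminf_{N\to\infty}\ \inf_{\widehat{IE}}\ \sup\ \Pr\big(|\widehat{IE}-IE|>AN^{-1/2}\big)\ge\tfrac14,
\]
where the infimum is over all estimators and the supremum is over models satisfying Assumptions~\ref{as:rand}--\ref{as:pair} and~\ref{as:cox}.
\end{thm}

\subsection{Hazard ratio estimands}

Theorem~\ref{thm:fail}(b) rules out nonparametric identification when $U$ affects transmission. The coefficients of a Cox-type model can nevertheless be recovered. Suppose that, given $U$, the waiting times for different sources and recipients are independent, and that $\tau_{0k}(b)$ and $\tau_{jk}(a,b)$ have hazards
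\begin{equation}\label{eq:cox}
 e^{\beta_1b}\,\alpha_k(t\mid U)\qquad\text{and}\qquad e^{\beta_1b+\beta_2a}\,\gamma_{jk}(r\mid U).
\end{equation}
The baselines are uniformly bounded and right-continuous at zero, but otherwise arbitrary. Unmeasured susceptibility, infectiousness, and contact rates may then be dependent in any way. Fix $i\ne j$, and let $P_a$ be the observed distribution when $X_j=a$ and all other members are untreated. Define
\begin{align*}
 A(t)&=P_0(T_i\le t)-P_1(T_i\le t),\\
 B(t)&=P_0(T_i\le t,T_j\le t)-e^{-\beta_1}P_1(T_i\le t,T_j\le t).
\end{align*}

\begin{prop}[Hazard ratios under unrestricted frailty]\label{prop:hr}
Suppose $n\ge2$, Assumption~\ref{as:rand} and \eqref{eq:cox} hold, $\beta_1\ne0$, and $\E[\alpha_j(0\mid U)\gamma_{ji}(0\mid U)]>0$. Then
\[
 e^{\beta_1}=\lim_{t\downarrow0}\frac{P_1(T_j\le t)}{P_0(T_j\le t)},\qquad
 e^{\beta_2}=\lim_{t\downarrow0}\frac{A(t)-B(t)}{A(t)-e^{\beta_1}B(t)}.
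\]
\end{prop}

This is identification at the origin, a device familiar from duration models \citep{elbers1982,abbring2003}. It depends on proportionality and on the absence of a latent period, and we claim no rate for it.

\section{Comparison to other estimands}

A shared gamma frailty \citep{clayton1978} shows what is lost by ignoring common exposure. Suppose there is no transmission, and the external hazard under treatment $a$ is $\theta^aU$, where $0<\theta<1$ and $U$ is gamma distributed with mean one and variance $v>0$. After $m$ infections, the observed hazard of a susceptible member $i$ is
\[
 \theta^{x_i}\,\frac{1+mv}{1+v\sum_k\theta^{x_k}\min(t_k,t)},\qquad\text{with }t_i=\infty.
\]
The identifying formula in Theorem 1 of \citet{ckc2021} is the risk obtained by accumulating this hazard along $\bh$. The hazard increases when another member's infection is moved earlier, and also when another member is vaccinated. The formula therefore reports that the disease is contagious and that vaccination \emph{increases} infectiousness. For $n\ge3$, Theorem~\ref{thm:main} applies to this example and gives $S_{ab}\equiv1$, so that both effects are correctly found to be zero.

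\section{Discussion}

Clusters larger than pairs make it possible to separate transmission from shared exposure. The vaccination of a second housemate supplies information that the vaccination of one cannot, and the first case supplies a further instrument when external hazards are proportional. For the design of trials, this means that enrolling a third member can take the place of the assumption that infection times are unconfounded.

The results have limitations. We keep the assumption of independent pairwise transmission. It excludes unmeasured variation in infectious periods, and unmeasured susceptibility that acts on both routes of infection. The nonparametric theorem of \citet{ckc2021} allows general dependence on the infection history but no common exposure, so neither theorem contains the other. We give no rate under Assumption~\ref{as:exch}. The constants in Theorem~\ref{thm:rate} are conservative and grow quickly with $n$, and we do not claim that its rate for exposure-controlled effects is optimal. Practical intervals will need sharper calibration.

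Finally, the rates rely on recorded infection times, but identification does not. Suppose each member is tested once, at independent random times with a positive density on $[0,\tb\,]$. The test results then determine the joint distribution function of the infection times under every allocation, which is all that the identification results use.

\begin{thebibliography}{99}\small
\bibitem[Halloran and Struchiner(1995)]{halloran1995} M.~E. Halloran and C.~J. Struchiner. Causal inference in infectious diseases. \emph{Epidemiology}, 6:142--151, 1995.
\bibitem[Manski(1993)]{manski1993} C.~F. Manski. Identification of endogenous social effects: the reflection problem. \emph{Review of Economic Studies}, 60:531--542, 1993.
\bibitem[Shalizi and Thomas(2011)]{shalizi2011} C.~R. Shalizi and A.~C. Thomas. Homophily and contagion are generically confounded in observational social network studies. \emph{Sociological Methods \& Research}, 40:211--239, 2011.
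\bibitem[Hudgens and Halloran(2008)]{hudgens2008} M.~G. Hudgens and M.~E. Halloran. Toward causal inference with interference. \emph{Journal of the American Statistical Association}, 103:832--842, 2008.
\bibitem[Hudgens and Halloran(2006)]{hudgens2006} M.~G. Hudgens and M.~E. Halloran. Causal vaccine effects on binary postinfection outcomes. \emph{Journal of the American Statistical Association}, 101:51--64, 2006.
\bibitem[VanderWeele and Tchetgen Tchetgen(2011)]{vanderweele2011} T.~J. VanderWeele and E.~J. Tchetgen Tchetgen. Bounding the infectiousness effect in vaccine trials. \emph{Epidemiology}, 22:686--693, 2011.
\bibitem[Halloran and Hudgens(2012)]{halloran2012} M.~E. Halloran and M.~G. Hudgens. Causal inference for vaccine effects on infectiousness. \emph{International Journal of Biostatistics}, 8(2), 2012.
\bibitem[VanderWeele et~al.(2012)]{vanderweele2012} T.~J. VanderWeele, E.~J. Tchetgen Tchetgen, and M.~E. Halloran. Components of the indirect effect in vaccine trials: identification of contagion and infectiousness effects. \emph{Epidemiology}, 23:751--761, 2012.
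\bibitem[Ogburn and VanderWeele(2017)]{ogburn2017} E.~L. Ogburn and T.~J. VanderWeele. Vaccines, contagion, and social networks. \emph{Annals of Applied Statistics}, 11:919--948, 2017.
\bibitem[Cai, Loh, and Crawford(2021)]{cai2021pairs} X.~Cai, W.~W. Loh, and F.~W. Crawford. Identification of causal intervention effects under contagion. \emph{Journal of Causal Inference}, 9:9--38, 2021.
\bibitem[Cai, Kenah, and Crawford(2021)]{ckc2021} X.~Cai, E.~Kenah, and F.~W. Crawford. Causal identification of infectious disease intervention effects in a clustered population. arXiv:2105.03493, 2021.
\bibitem[Longini and Koopman(1982)]{longini1982} I.~M. Longini and J.~S. Koopman. Household and community transmission parameters from final distributions of infections in households. \emph{Biometrics}, 38:115--126, 1982.
\bibitem[Kenah(2013)]{kenah2013} E.~Kenah. Non-parametric survival analysis of infectious disease data. \emph{Journal of the Royal Statistical Society B}, 75:277--303, 2013.
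\bibitem[Kenah(2015)]{kenah2015} E.~Kenah. Semiparametric relative-risk regression for infectious disease transmission data. \emph{Journal of the American Statistical Association}, 110:313--325, 2015.
\bibitem[Egami and Tchetgen Tchetgen(2024)]{egami2024} N.~Egami and E.~J. Tchetgen Tchetgen. Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. \emph{Journal of the Royal Statistical Society B}, 86:487--511, 2024.
\bibitem[Trangucci et~al.(2022)]{trangucci2022} R.~Trangucci, Y.~Chen, and J.~Zelner. Vaccine efficacy for binary post-infection outcomes under misclassification without monotonicity. arXiv:2211.16502, 2022.
\bibitem[Small(2012)]{small2012} D.~S. Small. Mediation analysis without sequential ignorability: using baseline covariates interacted with random assignment as instrumental variables. \emph{Journal of Statistical Research}, 46:91--103, 2012.
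\bibitem[Elbers and Ridder(1982)]{elbers1982} C.~Elbers and G.~Ridder. True and spurious duration dependence: the identifiability of the proportional hazard model. \emph{Review of Economic Studies}, 49:403--409, 1982.
\bibitem[Abbring and van den Berg(2003)]{abbring2003} J.~H. Abbring and G.~J. van den Berg. The nonparametric identification of treatment effects in duration models. \emph{Econometrica}, 71:1491--1517, 2003.
\bibitem[Codi et~al.(2026)]{codi2026} A.~Codi, E.~Rogawski McQuade, R.~Nabi, M.~Stensrud, K.~Choi, and D.~Benkeser. Causal vaccine effects on post-infection outcomes in the Naturally Infected. arXiv:2604.00133, 2026.
\bibitem[Clark(2026)]{clark2026} D.~A. Clark. Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197, 2026.
\bibitem[Martinussen et~al.(2017)]{martinussen2017} T.~Martinussen, S.~Vansteelandt, E.~J. Tchetgen Tchetgen, and D.~M. Zucker. Instrumental variables estimation of exposure effects on a time-to-event endpoint using structural cumulative survival models. \emph{Biometrics}, 73:1140--1149, 2017.
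\bibitem[Ying and Tchetgen Tchetgen(2021)]{ying2021} A.~Ying and E.~J. Tchetgen Tchetgen. A new causal approach to account for treatment switching in randomized experiments under a structural cumulative survival model. arXiv:2103.12206, 2021.
\bibitem[Ball(1986)]{ball1986} F.~Ball. A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models. \emph{Advances in Applied Probability}, 18:289--310, 1986.
\bibitem[Holt and Prentice(1974)]{holt1974} J.~D. Holt and R.~L. Prentice. Survival analyses in twin studies and matched pair experiments. \emph{Biometrika}, 61:17--30, 1974.
\bibitem[Anderson and Rubin(1949)]{anderson1949} T.~W. Anderson and H.~Rubin. Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics}, 20:46--63, 1949.
\bibitem[Clayton(1978)]{clayton1978} D.~G. Clayton. A model for association in bivariate life tables and its application in epidemiological studies of familial tendency in chronic disease incidence. \emph{Biometrika}, 65:141--151, 1978.
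\bibitem[Devroye and Lugosi(2001)]{devroye2001} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem[van der Vaart(1991)]{vdv1991} A.~W. van der Vaart. On differentiable functionals. \emph{Annals of Statistics}, 19:178--204, 1991.
\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Any path from the outside to a member of $D$ has a first entry into $D$. Hence $T_k>t$ for all $k\in D$ if and only if
\[
 \tau_{0k}(x_k)>t\quad\text{and}\quad\tau_{jk}(x_j,x_k)>t-T^D_j\qquad\text{for all }k\in D,\ j\notin D.
\]
On this event $\min(T_j,t)=\min(T_j^D,t)$, so $z_j(t-T_j)=z_j(t-T_j^D)$. Given $U$ and $\X$, the waiting times in the display are independent of one another and of $T^D$. Multiplying their survival probabilities gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
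By Assumptions~\ref{as:rand}--\ref{as:pair},
\begin{align*}
 1-\mu_i(t;\x,\bh)&=\E[e_i(t\mid x_i,U)]\prod_{j\ne i}S_{ji}(t-t_j\mid x_j,x_i),\\
 1-\mu_i(t;\x,\x')&=\E\Big[e_i(t\mid x_i,U)\prod_{j\ne i}S_{ji}(t-T_j^{\{i\}}\mid x_j,x_i)\ \Big|\ \X=\x'\Big].
\end{align*}
Lemma~\ref{lem:escape} with $D=\{i\}$ turns these into \eqref{eq:ctrl} and \eqref{eq:marg}.

For \eqref{eq:joint}, condition on $\X=\x$ and on all external infection times. Let $\rho$ be the first time at which some $k$ is infected by another member at or before $t_k$. In the filtration that records infections and their sources, $\rho$ has the bounded hazard
\[
 \lambda(s)=\sum_k\ind{s\le\min(t_k,T_k)}\sum_{j\ne k}\ind{T_j<s}\,\gamma_{jk}(s-T_j\mid x_j,x_k).
\]
Thus $\ind{\rho>s}\exp(\int_0^s\lambda)$ is a bounded martingale with mean one. If $\tau_{0k}(x_k)>t_k$ for all $k$, its value at $\tb$ is the product inside the expectation in \eqref{eq:joint}. Otherwise that product is zero. Averaging over the external times proves \eqref{eq:joint}.
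\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $e(t)=e(t\mid b,U)$ and $W_a=z_aS_{ab}$. Lemma~\ref{lem:escape} with $D=\{1,\dots,d\}$ gives
\begin{equation}\label{eq:Md}
 M_d(t,\x;z)=\E\Big[e(t)^d\prod_{j>d}W_{x_j}(t-T_j^D)^d\ \Big|\ \X=\x\Big].
\end{equation}
If (ii) holds, this equals $\E[e(t)^d]$, which proves (i).

Now suppose (i) holds and (ii) fails. Let $r_0$ be the infimum of the lags $r$ at which $W_0(r)\ne1$ or $W_1(r)\ne1$. By continuity, $0\le r_0<\tb$. Put $v_a(s)=W_a(r_0+s)-1$, which is continuous and vanishes for $s\le0$.

\emph{Step 1: factorization.} Take $t=r_0+h$ with $0<h\le\min(\ell,\tb-r_0)$. The factor for $j$ in \eqref{eq:Md} equals one unless $T_j^D<h$. No transmission occurs before time $\ell$, so $T^D_j$ may be replaced by $\tau_{0j}(x_j)$. These times are independent given $U$. Writing $(v*f)(h)=\int_0^hv(h-s)f(s\mid U)\dd s$, we get
\[
 M_d(r_0+h,\x;z)=\E\Big[e(r_0+h)^d\prod_{j>d}\xi_{d,x_j}\Big],
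\]
where
\[
 \xi_{1,a}=1+(v_a*f_a)(h),\qquad\xi_{2,a}=1+2(v_a*f_a)(h)+(v_a^2*f_a)(h).
\]
Each $\xi_{d,a}$ is a conditional mean of $W_a^d$, so it is positive and bounded, and it tends to one as $h\downarrow0$.

\emph{Step 2: one recipient.} Set $d=1$ and $x_4=\dots=x_n=0$. The second difference of $M_1$ in $(x_2,x_3)$ vanishes by (i), so
\[
 \E\big[e(r_0+h)\,\xi_{1,0}^{\,n-3}\,(\xi_{1,0}-\xi_{1,1})^2\big]=0.
\]
Therefore, for each $h$,
\begin{equation}\label{eq:pathwise}
 (v_0*f_0)(h)=(v_1*f_1)(h)\quad\text{almost surely on }\{e(r_0+h)>0\}.
\end{equation}
Let $\Omega_0=\{e(r_0)>0\}$. Apply \eqref{eq:pathwise} at rational $h$, and use the right-continuity of $e$ and the continuity of the convolutions. For almost every $U$ in $\Omega_0$, it follows that $v_0*f_0=v_1*f_1$ on an interval $[0,h(U)]$ with $h(U)>0$. Since $f_a$ has bounded variation, differentiation gives, for almost every $y$ in this interval,
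\[
 f_0(0)v_0(y)-f_1(0)v_1(y)=\int_{(0,y]}v_1(y-s)\dd f_1(s)-\int_{(0,y]}v_0(y-s)\dd f_0(s).
\]
Let $\|\cdot\|_h$ be the norm of $L^2[0,h]$ and $V_h=\|v_0\|_h+\|v_1\|_h$. By the definition of $r_0$, $V_h>0$ for every $h>0$. Minkowski's inequality gives
\[
 \big|f_0(0)\|v_0\|_h-f_1(0)\|v_1\|_h\big|\le V_h\sum_a|\mathrm df_a|\big((0,h]\big)=o(V_h).
\]
Choose a sequence $h\downarrow0$ along which $\|v_a\|_h/V_h\to\rho_a$. The sequence does not depend on $U$, and $\rho_0+\rho_1=1$. We conclude that
\begin{equation}\label{eq:first}
 \rho_0f_0(0\mid U)=\rho_1f_1(0\mid U)\quad\text{almost surely on }\Omega_0.
\end{equation}

\emph{Step 3: two recipients.} Set $d=2$ and $x_4=\dots=x_n=0$. The difference of $M_2$ in $x_3$ vanishes by (i), and its linear terms cancel by \eqref{eq:pathwise}. Hence
\[
 \E\Big[e(r_0+h)^2\,\xi_{2,0}^{\,n-3}\,\big\{(v_0^2*f_0)(h)-(v_1^2*f_1)(h)\big\}\Big]=0.
\]
Along the chosen sequence, $(v_a^2*f_a)(h)/V_h^2$ converges to $\rho_a^2f_a(0\mid U)$ and is bounded by the integrable variable $\sup f_a$. Dominated convergence and \eqref{eq:first} give
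\[
 0=\E\big[e(r_0)^2\{\rho_0^2f_0(0\mid U)-\rho_1^2f_1(0\mid U)\}\big]
 =(\rho_0-\rho_1)\,\rho_0\,\E\big[e(r_0)^2f_0(0\mid U)\big].
\]
The event in Assumption~\ref{as:exch}(d) has positive probability and lies in $\Omega_0$. On it, \eqref{eq:first} forces $\rho_0$ and $\rho_1$ to be positive and unequal. The last expectation is also positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Condition (i) of Theorem~\ref{thm:main} involves only the observed distribution, so the kernels are identified on $[0,\tb\,]$. The risks follow from \eqref{eq:ctrl} and \eqref{eq:marg}. Equation \eqref{eq:joint} identifies the joint distribution of the external times, censored at $\tb$, under each allocation. These times and the independent transmission times determine $\mathcal H^*_{(i)}(\x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Take $\tb=6$. Let $F$ be the uniform distribution on $[0,1]$ and $O$ the point mass at $\infty$.

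(a) Let $s,\xi,\xi'$ be independent with distribution $F$, and put $y=s+\xi$. Let $F_y$ be the conditional distribution of $s$ given $y$, and let $H_y$ be uniform on $[y+3,y+4]$. A person infected at time $s$ who transmits after the lag $3+\xi+\xi'$ produces a pair of infection times with distribution $\E[F_y\otimes H_y]$, where $\E$ averages over $y$.

A value of $U$ specifies a pair $Q=(Q_0,Q_1)$ of external infection time distributions, one for each treatment. Write $\br{Q}$ for the family $Q_{x_1}\otimes Q_{x_2}$. A single distribution stands for a pair with equal entries. Let $Q^\circ_a=p_aF+(1-p_a)O$, with $p_0=1/2$ and $p_1=1/4$.

In model A, the external times have the mixture distribution
\[
 \tfrac1{10}\Big(4\br{Q^\circ}+4\br{\tfrac12(F+O)}+\E\br{F_y}+\E\br{H_y}\Big).
\]
A case with treatment $a$ transmits to a partner with treatment $b$ with probability $\pi_{ab}=1/\{1+4p_a(1-p_b)\}$, after a lag distributed as above. Transmission has no observable effect in the component $\br{F_y}$, where both members are infected by time 1. Nor does it in $\br{H_y}$, where both are infected after time 3. In the other two components, the total probability that a given member is infected externally, the partner is not, and transmission occurs is
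\[
 \tfrac1{10}\{4p_a(1-p_b)+1\}\,\pi_{ab}=\tfrac1{10}.
\]
Transmission therefore adds
\[
 \tfrac1{10}\big(\E[F_y\otimes H_y+H_y\otimes F_y]-F\otimes O-O\otimes F\big)
\]
to the distribution. Expanding the products, the observed distribution is
\[
 \tfrac1{10}\Big(4\br{Q^\circ}+\br{F}+\br{O}+4\,\E\br{\tfrac12(F_y+H_y)}\Big).
\]
Model B takes this as its distribution of external times and has no transmission.

Both models satisfy Assumptions~\ref{as:rand}--\ref{as:exch} with $\ell=2$. The component $Q^\circ$ gives Assumption~\ref{as:exch}(d). The distribution $F_y$ is uniform on an interval whose length is the density of $y$, so the supremum of its density has mean 2, which gives Assumption~\ref{as:exch}(c).

For the second claim, add to both models an independent second route of transmission with the same lag distribution. It is open with probability $1/6$ from an untreated case and never from a treated case. The new infection time of $k$ is $\min(T_k,T_j+\tau'_{jk})$, where $T_j,T_k$ are the old times and $\tau'_{jk}$ is the new lag. The two observed distributions thus remain equal. For lags $r\ge5$,
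\[
 (S_{00}(r),S_{10}(r))=(5/12,\,1/3)\text{ in model A},\qquad(S_{00}(r),S_{10}(r))=(5/6,\,1)\text{ in model B}.
\]
Consider an untreated recipient at $t=6$. The effect of treating the partner is a positive multiple of $S_{00}(5)-S_{10}(5)$ when $t_j\le1$ is held fixed. The same is true after marginalizing, because no external infection falls in $(1,3)$ and infections after time 3 have no effect by time 6. The sign is positive in A and negative in B.

(b) Let $U=(p,\pm)$. Under treatment $a$, the external time has distribution $2^{-a}pF+(1-2^{-a}p)O$. In type $+$ only untreated cases transmit, and in type $-$ only treated cases do. Those who transmit have a fixed kernel $S$ with bounded hazard, $S(2)=1$, and $S(6)<1$. For each allocation, the observed distribution $P_{p,\pm}$ is a polynomial in $p$ of degree at most $n$, and $P_{0,+}=P_{0,-}$.

Choose $n+1$ distinct points $q_l\in(0,1)$. Let $w_l$ be the Lagrange weights, so that $\sum_lw_lg(q_l)=g(0)$ for every polynomial $g$ of degree at most $n$. Model A gives probability proportional to $|w_l|$ to $(q_l,\operatorname{sign}w_l)$, and model B reverses every type. Their observed distributions differ by a multiple of
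\[
 \sum_lw_l(P_{q_l,+}-P_{q_l,-})=P_{0,+}-P_{0,-}=0.
\]
Consider the history in which only $j$ is infected, at time $0$. Given $U=(p,\pm)$, treating $j$ changes the risk of an untreated $i$ at time 6 by $\mp(1-p)\{1-S(6)\}$. Since $\sum_lw_l(1-q_l)=1$, the average change is negative in A and positive in B.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Constants, including those implied by $O(\cdot)$, depend only on $n,K,\tb,\delta$. Put
\[
 W_{ja}=1+u_{ja}\in[1/M,M],\qquad V_{ja}(r)=\int_0^ru_{ja},\qquad
 \omega(r)=\max_{j,a}\sup_{s\le r}|V_{ja}(s)|,
\]
with $\omega=0$ for $r\le0$. Write $e(t)=e_i(t\mid b,U)$ and $\Delta=\Delta(z)$, and condition throughout on $\X=\x$.

\emph{Step 1: cases after the first.} In the cluster with $i$ deleted, let $\sigma_1<\sigma_2<\cdots$ be the infection times and $J_1,J_2,\dots$ the people infected. Let $\mathcal F_m$ be generated by $U$ and the first $m$ of these times and identities. Given $\mathcal F_m$, the next case is a given uninfected member $k$ at time $s>\sigma_m$ with density
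\[
 g_k(s)=\lambda_k(s)\exp\Big(-\int_{\sigma_m}^s\sum_{k'}\lambda_{k'}\Big),\qquad
 \lambda_k(s)=c_{kx_k}\alpha(s\mid U)+\sum_{l\le m}\gamma_{J_lk}(s-\sigma_l\mid x_{J_l},x_k),
\]
where $k'$ ranges over the uninfected members. By Assumption~\ref{as:cox}, the supremum and variation of $g_k$ are bounded by a constant. Integration by parts gives
\begin{equation}\label{eq:parts}
 \int_{\sigma_m}^tu_{kx_k}(t-s)g_k(s)\dd s
 =V_{kx_k}(t-\sigma_m)\,g_k(\sigma_m)+\int_{(\sigma_m,t]}V_{kx_k}(t-s)\dd g_k(s).
\end{equation}
Let $t\le\tb$ be $\mathcal F_1$-measurable with $t-\sigma_1\le t_\delta$. Let $w_m$ be $W_{ka}(t-\sigma_m)$ with $k=J_m$ and $a=x_k$, and let $w_m=1$ if $\sigma_m\ge t$. By \eqref{eq:parts}, $\E[w_{m+1}-1\mid\mathcal F_m]=O(\omega(t-\sigma_1))$ for $m\ge1$. The telescoping identity
\[
 \prod_{m\ge2}w_m-1=\sum_{m\ge2}(w_m-1)\prod_{2\le l<m}w_l
\]
then yields
\begin{equation}\label{eq:later}
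 \E\Big[\prod_{m\ge2}w_m\ \Big|\ \mathcal F_1\Big]=1+O\big(\omega(t-\sigma_1)\big).
\end{equation}

\emph{Step 2: the identity of the first case.} For $j\ne i$, the event $\{J=j,\sigma\le\delta\}$ equals $\{J_1=j,\sigma_1\le\delta,T_i>\sigma_1\}$ up to a null set, and on it $\sigma=\sigma_1$. Apply Lemma~\ref{lem:escape} at the times $\sigma_1+r$ and $\sigma_1$, and use \eqref{eq:later}. This gives
\[
 R_j(r,\x;z)=W_{jx_j}(r)\,\{1+O(\omega(r))\}\,
 \frac{\E[\ind{J_1=j,\,\sigma_1\le\delta}\,e(\sigma_1+r)]}{\E[\ind{J_1=j,\,\sigma_1\le\delta}\,e(\sigma_1)]}.
\]
By Assumption~\ref{as:cox}(a), $J_1$ is independent of $(U,\sigma_1)$ on $\{\sigma_1\le\delta\}$. The last ratio is therefore the same for every $j$, and it lies in $[e^{-K^2\tb},1]$. Comparing $j$ with $k\ne j$, under an allocation with $x_j=a$ and $x_k=a'$, gives
\begin{equation}\label{eq:close}
 |u_{ja}(r)-u_{ka'}(r)|\le C\{\Delta+\omega(r)\}.
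\end{equation}
Because $n\ge3$, there are at least two members other than $i$. The triangle inequality extends \eqref{eq:close} to $k=j$.

\emph{Step 3: randomization.} The density of $\sigma_1$ is bounded. By Lemma~\ref{lem:escape} and \eqref{eq:later},
\[
 G(t,\x;z)=\E[e(t)w_1]+O\Big(\int_0^t\omega\Big).
\]
Apply \eqref{eq:parts} with $m=0$ and $\sigma_0=0$. Here $g_k(0)=c_{kx_k}\alpha(0\mid U)$, and Assumption~\ref{as:cox}(b) bounds the expected variation of $g_k$ over an interval by a constant times its length. Hence
\[
 G(t,\x;z)=\E[e(t)]+\E[e(t)\alpha(0\mid U)]\sum_{k\ne i}c_{kx_k}V_{kx_k}(t)+O\Big(\int_0^t\omega\Big).
\]
For $z=z^0$ we have $\omega=0$, so this expansion and the one in Step 2 show that $\Delta(z^0)=0$.

For general $z$, choose $k\ne i$ with $|c_{k0}-c_{k1}|\ge1/K$, and compare two allocations that differ only at $k$. Since $\E[e(t)\alpha(0\mid U)]\ge e^{-K^2\tb}/K$,
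\begin{equation}\label{eq:level}
 |c_{k0}V_{k0}(t)-c_{k1}V_{k1}(t)|\le C\Big(\Delta+\int_0^t\omega\Big).
\end{equation}

\emph{Step 4: conclusion.} Integrating \eqref{eq:close} shows that every $V_{ja}(t)$ is within $C(\Delta+\int_0^t\omega)$ of $V_{k0}(t)$. Substituting into \eqref{eq:level} bounds $|c_{k0}-c_{k1}|\,|V_{k0}(t)|$ by a quantity of the same form. Thus
\[
 \omega(t)\le C\Big(\Delta+\int_0^t\omega\Big),\qquad t\le t_\delta.
\]
Gronwall's inequality gives $\omega(t_\delta)\le C\Delta$. The bound on $u_{j0}-u_{j1}$ now follows from \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Record censored times as $\infty$, and set $T_k-\sigma=\infty$ when no infection is observed. Let $\mathcal A$ be the class of events that the vector $(\X,T_1,\dots,T_n,\sigma,T_1-\sigma,\dots,T_n-\sigma)$ lies in a product of intervals. Its Vapnik--Chervonenkis dimension is at most $6n+2$. The entropy bound for such classes and the bounded differences inequality \citep[Chapters 2--4]{devroye2001} give a universal constant $C_0$ such that, with probability at least $1-\eta$, the empirical distribution $\hat P$ satisfies
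\begin{equation}\label{eq:vc}
 \sup_{A\in\mathcal A}|\hat P(A)-\Pr(A)|\le C_0\sqrt{\{n+\log(1/\eta)\}/N}=\varepsilon.
\end{equation}
We work on this event, and may suppose $\hat p>0$ when proving coverage.

Each weight function $g$ in the construction is either $z_{ja}$ or $z_{ja}/z_{ja'}$. Its logarithm is $K$-Lipschitz and vanishes at zero, so
\[
 g(r)=1+\int_0^{t_\delta}\ind{s<r}\dd g(s),\qquad1+\int|\mathrm dg|\le M.
\]
Every integrand, multiplied by the indicator of its conditioning event, is therefore a signed mixture of indicators from $\mathcal A$ with total mass at most $M^{n-1}$. The conditioning events also belong to $\mathcal A$, and have sample frequency at least $\hat p$. It follows that each sample conditional mean is within $2M^{n-1}\varepsilon/\hat p=\zeta$ of its population value, uniformly in all arguments.

Let $\mu(z)$ be the population version of $\hat\mu(z)$. We have shown that $|\hat\mu(z)-\mu(z)|\le\zeta$; for \eqref{eq:ctrl}, note that the nonrandom factors are at most one. Also $|\hat\Delta(z)-\Delta(z)|\le2\zeta$. By Lemma~\ref{lem:stab}, $z^0\in\hat{\mathcal Z}$. Since $\mu(z^0)=\mu$ by Proposition~\ref{prop:g}, all the intervals cover.

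Every $z\in\hat{\mathcal Z}$ has $\Delta(z)\le4\zeta$. Formula \eqref{eq:marg} depends on $z$ only through the ratios
\[
 \frac{z_{j1}}{z_{j0}}=\frac{z^0_{j1}}{z^0_{j0}}\cdot\frac{1+u_{j1}}{1+u_{j0}}.
\]
By Lemma~\ref{lem:stab}, these are uniformly within $C\zeta$ of their true values. So $|\mu(z)-\mu|\le C\zeta$ for a marginalized risk.

For a controlled risk, $|\mu(z)-\mu|\le C\max_{j,a}\sup|u_{ja}|$. Each $u=u_{ja}$ vanishes at zero and is Lipschitz with a bounded constant $L$. On the interval of length $|u(r)|/(2L)$ ending at $r$, it keeps its sign and has absolute value at least $|u(r)|/2$. Hence $u(r)^2\le8L\sup_s|\int_0^su|\le C\zeta$, and $|\mu(z)-\mu|\le C\sqrt\zeta$.

Finally, Assumption~\ref{as:cox}(b) gives $\E\,\alpha(s\mid U)\ge1/K-Ks$. Therefore
\[
 \Pr(\X=\x,J=j,\sigma\le\delta)\ge\frac{\pi}{K}\,e^{-nK^2\tb}\int_0^\delta(1/K-Ks)_+\dd s=:p>0.
\]
If $\varepsilon\le p/2$, then $\hat p\ge p/2$ and $\zeta\le C\varepsilon$. If $\varepsilon>p/2$, the length bounds hold because the intervals lie in $[0,1]$.
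\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We show that a change in the kernels can be imitated arbitrarily well by a change in the distribution of $U$. The approach follows the tangent space criterion of \citet{vdv1991}, but the argument is self-contained.

\emph{Step 1: a family of models.} Let $\theta=1/3$ and $c_{ka}=\theta^a$. Let $\mathcal B$ be the set of 1-Lipschitz functions $\alpha:[0,3]\to[1/2,2]$. Any mixture of baselines in $\mathcal B$ satisfies Assumption~\ref{as:cox}(a) and (b). Use Lebesgue measure on $[0,3]$, with a unit mass at $\infty$ for censored times, and counting measure for treatments. A baseline $\alpha$ gives the external time under treatment $a$ the density
\[
 q_\alpha(a,t)=\theta^a\alpha(t)\,e^{-\theta^a\int_0^t\alpha},\qquad q_\alpha(a,\infty)=e^{-\theta^a\int_0^3\alpha}.
\]
Without transmission, the observed density is $Q_\alpha=q_\alpha\otimes q_\alpha$, up to the factor $1/4$ for the allocation. We work in the Hilbert space of square-integrable functions $\psi(a,s;b,t)$ that are symmetric in the two members.

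Put $w(r)=(r-2)_+^2$ and $w_a=w+\theta^{-a}w'$. For small $\lambda>0$, the kernels $S_{ab}=1-\lambda w_a$ satisfy Assumption~\ref{as:cox}(c). Only a member infected in $[0,1]$ can transmit during follow-up, and only at a time in $[2,3]$. The observed density is thus exactly $Q_\alpha+\lambda BQ_\alpha$, where
\begin{multline}\label{eq:B}
 \br{\psi,BQ_\alpha}=2\sum_{a,b}\int_2^3\!\!\int_0^1q_\alpha(a,s)\,w_a'(t-s)\\
 \times\E\big[\ind{Z_b>t}\{\psi(a,s;b,t)-\psi(a,s;b,Z_b)\}\big]\dd s\dd t
\end{multline}
and $Z_b$ has density $q_\alpha(b,\cdot)$. The functions $BQ_\alpha$ are uniformly bounded over $\mathcal B$. For the constant baseline $\alpha\equiv1$, integration by parts gives $\int_0^tq_1(a,s)w_a(t-s)\dd s=w(t)$. Differentiating, for $t\le3$,
\begin{equation}\label{eq:balance}
 \int_0^1q_1(a,s)\,w_a'(t-s)\dd s=w'(t),\qquad a=0,1.
\end{equation}

\emph{Step 2: $BQ_1$ lies in the closed span of $\{Q_\alpha-Q_1:\alpha\in\mathcal B\}$.} Let $\psi$ be orthogonal to this set. We must show that $\br{\psi,BQ_1}=0$. For any Lipschitz function $\beta$, the map $v\mapsto\br{\psi,Q_{1+v\beta}}$ is entire and is constant for small real $v$. So $\br{\psi,Q_\alpha}$ has the same value for all Lipschitz $\alpha$. By dominated convergence, it has that value for all bounded measurable $\alpha$.

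Let $\alpha_1\ge0$ be supported in $[0,1]$ with integral $y$, and let $\alpha_2\ge0$ be supported in $[2,3]$. Then
\[
 q_{\alpha_1+\alpha_2}(a,\cdot)=q_{\alpha_1}(a,\cdot)\mathbf 1_{[0,1]}+e^{-\theta^ay}q_{\alpha_2}(a,\cdot).
\]
The equation $\br{\psi,Q_{\alpha_1+\alpha_2}-Q_{\alpha_1}}=0$ becomes
\[
 2\sum_{a,b}e^{-\theta^by}\int_0^1\chi_{ab}(s)\,q_{\alpha_1}(a,s)\dd s+\sum_{a,b}k_{ab}\,e^{-(\theta^a+\theta^b)y}=0,
\]
where the constants $k_{ab}$ do not depend on $\alpha_1$ and
\[
 \chi_{ab}(s)=\int_2^3\{\psi(a,s;b,t)-\psi(a,s;b,\infty)\}\,q_{\alpha_2}(b,t)\dd t.
\]
Take common Lebesgue points $s<s'$ of the functions $\chi_{ab}$. Let $\alpha_1$ spread the masses $y_1$ and $y-y_1$ uniformly over intervals shrinking to $s$ and $s'$. The integral over $[0,1]$ tends to
\[
 \chi_{ab}(s)+\{\chi_{ab}(s')-\chi_{ab}(s)\}\,e^{-\theta^ay_1}-\chi_{ab}(s')\,e^{-\theta^ay}.
\]
Distinct exponentials in $(y_1,y)$ are linearly independent on $0<y_1<y$. The coefficient of $e^{-\theta^ay_1-\theta^by}$ gives $\chi_{ab}(s)=\chi_{ab}(s')$. The exponents $\theta^b\in\{1,\frac13\}$ differ from the exponents $\theta^a+\theta^b\in\{2,\frac43,\frac23\}$, so the coefficient of $e^{-\theta^by}$ gives $\chi_{0b}(s)+\chi_{1b}(s)=0$.

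For fixed $b$, the restriction of $q_{\alpha_2}(b,\cdot)$ to $[2,3]$ can be any bounded nonnegative function with integral below one. Such functions span a dense subspace of $L^2[2,3]$. Hence there are functions $\phi_b$ with
\[
 \psi(a,s;b,t)-\psi(a,s;b,\infty)=(-1)^a\phi_b(t)\quad\text{for almost every }(s,t)\in[0,1]\times[2,3].
\]
The expectation in \eqref{eq:B} is then $(-1)^a$ times a function of $(b,t)$ alone. By \eqref{eq:balance}, the terms with $a=0$ and $a=1$ cancel when $\alpha\equiv1$. This proves the claim.

\emph{Step 3: two indistinguishable models.} Fix $\kappa\in(0,1)$. By Step 2, there are baselines $\alpha^1,\dots,\alpha^L\in\mathcal B$ and real numbers $m_l$ with $\|BQ_1-\sum_lm_l(Q_{\alpha^l}-Q_1)\|\le\kappa$. Put
\begin{gather*}
 \bar Q=(1-\kappa)Q_1+\frac\kappa L\sum_lQ_{\alpha^l},\\
 P_1=\bar Q+\lambda B\bar Q,\qquad P_0=\bar Q+\lambda\sum_lm_l(Q_{\alpha^l}-Q_1).
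\end{gather*}
The density $P_1$ arises from the mixture $\bar Q$ with kernels $1-\lambda w_a$. For small $\lambda$, the density $P_0$ is a mixture over $\mathcal B$ with nonnegative weights, so it arises from a model with no transmission.

In what follows, $c,c'$ and $C$ are positive constants that do not depend on $\kappa$, $\lambda$, or $N$. We have $\|P_1-P_0\|\le C\lambda\kappa$, and $P_0$ is bounded below by a positive constant. Thus $\chi^2(P_1,P_0)\le C\lambda^2\kappa^2$. Choose $\lambda=c'/(\kappa\sqrt N)$ with $c'$ small, and take $N$ large enough for both models to be admissible. The $\chi^2$ divergence between the two samples is at most one, so their total variation distance is at most $1/2$.

Under $P_0$, $IE=0$. Under $P_1$,
\[
 IE=\lambda\,\E\big[e_1(\tfrac52\mid0,U)\,(w_1-w_0)(\tfrac52-\tau_{02}(0))\big]\ge c\lambda.
\]
Every estimator therefore errs by at least $cc'/(2\kappa\sqrt N)$ with probability at least $1/4$ under one of the two models. Choosing $\kappa<cc'/(2A)$ completes the proof.
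\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hr}]
Write $\theta=e^{\beta_1}$, $\phi=e^{\beta_2}$, and $b_{ji}=\E[\alpha_j(0\mid U)\gamma_{ji}(0\mid U)]$. Since $b_{ji}>0$, we have $\E\,\alpha_j(0\mid U)>0$. The first formula follows from $P_a(T_j\le t)=\theta^at\,\E\,\alpha_j(0\mid U)+o(t)$.

The hazards are bounded, so any event that requires three distinct waiting times to be at most $t$ has probability $O(t^3)$. The probability that $i$ is infected by time $t$ along a path avoiding $j$ does not depend on $a$. Up to $O(t^3)$, the only other possibility is that $j$ is infected externally and then infects $i$. This has probability $(\theta\phi)^ab_{ji}t^2/2+o(t^2)$. Hence
\[
 A(t)=(1-\theta\phi)\,b_{ji}\,t^2/2+o(t^2).
\]
To the same order, $i$ and $j$ are both infected only if both are infected externally, or if one is and then infects the other. So
\[
 P_a(T_i\le t,T_j\le t)=\theta^a\big\{2\,\E[\alpha_i(0\mid U)\alpha_j(0\mid U)]+b_{ij}+\phi^ab_{ji}\big\}\,t^2/2+o(t^2),
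\]
and $B(t)=(1-\phi)\,b_{ji}\,t^2/2+o(t^2)$. It follows that
\[
 A(t)-B(t)=\phi(1-\theta)\,b_{ji}\,t^2/2+o(t^2),\qquad A(t)-\theta B(t)=(1-\theta)\,b_{ji}\,t^2/2+o(t^2).
\]
Since $\theta\ne1$, their ratio tends to $\phi$.
\end{proof}

\end{document}
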